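\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\d{{\,\rm d}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[A short proof of analyticity and observability]
{A short proof of analyticity and observability for fractional heat equations on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of M.~Wang and C.~Zhang that fractional heat equations of order $s>1$ with a spatially analytic potential are observable from thick sets. First, one complex translation gives a fixed radius of analyticity. Second, Jensen's inequality for a product of Poisson kernels gives a global interpolation inequality, with no local propagation of smallness. Finally, one integration in time gives observability. Their ultra-analytic and weighted estimates follow from the same steps. Three small-time constants in their preprint fail even without a potential, and we prove those estimates with the optimal rates.
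\end{abstract}

\maketitle

\section{Introduction}

By \cite{EV,WWZZ}, the heat equation on $\R^n$ satisfies the observability inequality
\begin{align}\label{equ-ob0}
\int_{\R^n}|u(T,x)|^2\d x\leq C_{\rm obs}\int_0^T\int_E|u(t,x)|^2\d x\d t
\end{align}
exactly when the measurable set $E$ is \emph{thick}. This means that, for some $L>0$ and $\gamma\in(0,1]$,
\begin{align}\label{equ-thick}
|E\cap Q_L(x)|\geq\gamma L^n,\quad\forall x\in\R^n,
\end{align}
where $Q_L(x)=x+[-\frac L2,\frac L2]^n$. The same is true if $-\Delta$ is replaced by $\Lambda^s=(-\Delta)^{s/2}$ with $s>1$, see \cite{AB}. The usual proof combines the Logvinenko--Sereda theorem \cite{LS,Kov} with the decay of high frequencies. A recent streamlined account is \cite{Mar}.

Wang and Zhang \cite{WZ,WZ23} extended \eqref{equ-ob0} to the equation
\begin{align}\label{frac-heat}
\partial_tu+\Lambda^su=a(t,x)u\ \ \text{in }\R^+\times\R^n,\quad u(0)=u_0\in L^2(\R^n),
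\end{align}
with $a$ analytic in $x$. Here the usual proof breaks down. Analyticity makes the frequencies above $N$ only as small as $e^{-cN}$, which need not compensate for the Logvinenko--Sereda constant $e^{CN}$. They use instead the local propagation of smallness theorem of Apraiz and Escauriaza \cite{AE}. For $s=2$, they have since treated real bounded potentials by a longer argument based on frequency functions \cite{WZ26}.

Our aim is a simpler proof of their observability theorem, Theorem \ref{thm-ob} below, and of the three theorems that accompany it. All comparisons refer to the preprint \cite{WZ} of August 2021; we make no claim about the constants in the journal version \cite{WZ23}. The hypotheses are those of \cite{WZ}, with $a$ measurable in $(t,x)$.
\begin{description}
\item[(A1) Analyticity] For some $C,R>0$ and all $\alpha\in\mathbb N^n$,
$$\sup_{t>0,\,x\in\R^n}|\partial_x^\alpha a(t,x)|\leq CR^{-|\alpha|}\alpha!.$$
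\item[(A2) Ultra-analyticity] For some $C,M>0$, $\kappa\in[0,1)$ and all $\alpha\in\mathbb N^n$,
$$\sup_{t>0,\,x\in\R^n}|\partial_x^\alpha a(t,x)|\leq CM^{|\alpha|}(\alpha!)^\kappa.$$
\end{description}
We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and set
$$
\beta=\frac1{s-1},\qquad \ell(r)=\log(e+r),\qquad
K_\sigma=\sup_{t>0}\sum_{\alpha\in\mathbb N^n}\frac{\sigma^{|\alpha|}}{\alpha!}\|\partial_x^\alpha a(t,\cdot)\|_{L^\infty}.
$$
Thus $K_0=\sup|a|$, and {\bf(A1)} gives $K_\sigma\leq C(1-\sigma/R)^{-n}$ for $\sigma<R$.

\begin{theorem}\label{thm-ana}
Let $s>1$ and let $u$ solve \eqref{frac-heat}.
\begin{itemize}
\item[(i)] Under {\bf(A1)}, there is $C=C(n,s)$ such that for all $t>0$
\begin{align}\label{ana-1}
\|e^{\frac R2|\xi|}\widehat u(t)\|\leq\exp\big\{C\big[1+(t^{-1}R^s)^\beta+tK_{R/2}\big]\big\}\|u_0\|.
\end{align}
\item[(ii)] Under {\bf(A2)}, put $\nu=(1-\kappa)(1+\beta)$. There are $c,C>0$ such that for all $t>0$
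\begin{align}\label{ana-2}
\|e^{c|\xi|\ell(|\xi|)^{1-\kappa}}\widehat u(t)\|\leq Ce^{C(t^{-\beta}\ell(1/t)^\nu+t)}\|u_0\|.
\end{align}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-int}
Let $s>1$ and let $E$ be thick. Every solution of \eqref{frac-heat} satisfies
\begin{align}\label{equ-int}
\|u(t)\|^2\leq C_{\rm int}\|u(t)\|_{L^2(E)}^{2\theta}\|u_0\|^{2(1-\theta)},\quad\forall t>0,
\end{align}
in each of the following cases.
\begin{itemize}
\item[(i)] {\bf(A1)} holds, $0<\theta<e^{-C'\max\{1,R^{-1}\}}$ with $C'=C'(n,E)$, and
$$C_{\rm int}=\exp\big\{C\big[1+(t^{-1}R^s)^\beta+tK_{R/2}\big]\big\},\quad C=C(n,s).$$
\item[(ii)] {\bf(A2)} holds, $0<\theta<1$, and, with $C=C(n,s,a,E)$,
$$C_{\rm int}=Ce^{C((1-\theta)^{-\beta}t^{-\beta}+t)}\exp\Big\{e^{C(\frac\theta{1-\theta})^{\frac1{1-\kappa}}}\Big\}.$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-ob}
Let $s>1$, let {\bf(A1)} hold and let $E$ be thick. There is $C=C(n,s,a,E)$ such that every solution of \eqref{frac-heat} satisfies
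\begin{align}\label{equ-ob}
\|u(T)\|^2\leq Ce^{C(T+T^{-\beta})}\int_0^T\int_E|u(t,x)|^2\d x\d t,\quad\forall T>0.
\end{align}
\end{theorem}

\begin{theorem}\label{thm-weight}
Let $s=2$, let {\bf(A1)} hold and let $E$ be thick. Let $\omega(x)=(1+|x|^2)^{\delta/2}$ with $\delta\in\R$. There is $C=C(\delta,n,a,E)$ such that every solution of $\partial_tu-\Delta u=au$ with $\omega u_0\in L^2(\R^n)$ satisfies
$$
\|\omega u(T)\|^2\leq Ce^{C(T+\frac1T)}\int_0^T\int_E|u(t,x)|^2\omega(x)^2\d x\d t,\quad\forall T>0.
$$
\end{theorem}

These are Theorems 1.1--1.4 of \cite{WZ}, apart from three changes in the small-time behavior of the constants.
\begin{itemize}
\item In \eqref{equ-ob}, \cite{WZ} prints $T^{-(s-1)}$ for $T^{-1/(s-1)}$, apparently by a slip. For $s\geq2$, \eqref{equ-ob} implies the printed bound. For $1<s<2$, the printed bound is false.
\item In \eqref{ana-2}, \cite{WZ} has no factor $\ell(1/t)^\nu$. Without it the estimate is false.
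\item In Theorem \ref{thm-int} (ii), \cite{WZ} has no factor $(1-\theta)^{-\beta}$. Without it the estimate is false.
\end{itemize}
Section \ref{sec-sharp} proves these assertions and shows that all three rates above are optimal. For times bounded away from $0$, our statements and the printed ones are equivalent.

The proof of Theorem \ref{thm-ob} has three steps. Each adapts a known idea, and together they replace the three iterations of \cite{WZ}.

\emph{Analyticity} (Proposition \ref{prop-ana}). In \cite{WZ}, a contraction argument gives the radius $t^{1/s}$ and is repeated about $t^{-\beta}$ times. We reach the full radius at once by estimating $u(t,x+tz/T)$ for complex $z$. This is a form of Angenent's parameter trick \cite{Ang}. Imaginary shifts that grow linearly in time were used by Gruji\'c and Kukavica \cite{GK}.

\emph{Unique continuation} (Theorem \ref{thm-uc}). In \cite{WZ}, the theorem of \cite{AE} is applied on a small cube and propagated along chains of cubes. The local bounds are then summed with the help of a Sobolev embedding. We replace all of this, including \cite{AE}, by Jensen's inequality for one explicit probability measure. The use of Poisson kernels with Jensen's inequality comes from the classical proof of the Logvinenko--Sereda theorem, see \cite{HJ}; see also Remark \ref{rem-history}. That theorem itself is not needed, even when $\theta$ is near $1$.

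\emph{Observability} (Proposition \ref{prop-ob}). In \cite{WZ}, the interpolation inequality is averaged in time and fed into a telescoping series. We integrate once against a weight and absorb the error term. This is a continuous form of the argument of Miller \cite{Mil}; see also \cite{PW}.

Functions may be complex valued, the Fourier transform is unitary, and solutions are mild solutions. The constant $C$ may change from line to line. Section 2 treats the analytic bounds, Section 3 the interpolation inequalities and Section 4 observability. The examples in Section \ref{sec-sharp} are not used in the proofs.

\section{Analytic bounds}

\subsection{Preliminaries}

For $\sigma>0$, let $D_\sigma=\{z\in\mathbb C^n:\max_j|z_j|<\sigma\}$, and let $G^\sigma$ be the space of $f\in L^2(\R^n)$ with
$$
\|f\|_{G^\sigma}=\sup_{y\in(-\sigma,\sigma)^n}\|e^{-y\cdot\xi}\widehat f\|<\infty.
$$
By Fatou's lemma, the supremum may be taken over the closed cube. Summing over its vertices, we get
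\begin{align}\label{equ-G}
\|e^{\sigma|\xi|}\widehat f\|\leq\|e^{\sigma(|\xi_1|+\dots+|\xi_n|)}\widehat f\|\leq2^{n/2}\|f\|_{G^\sigma}.
\end{align}
Hence Fourier inversion extends $f\in G^\sigma$ holomorphically to the strip $\max_j|\operatorname{Im}z_j|<\sigma$. The extension is bounded on every smaller strip, and $\|f(\cdot+iy)\|=\|e^{-y\cdot\xi}\widehat f\|$.

\begin{lemma}\label{lem-shift}
Let $F:D_\sigma\to L^2(\R^n)$ be holomorphic, with $F(z)=f(\cdot+z)$ for real $z$. Then $\|f\|_{G^\sigma}\leq\sup_{D_\sigma}\|F\|$.
\end{lemma}

\begin{proof}
For each ball $B$, the functions $\widehat{F(z)}$ and $e^{iz\cdot\xi}\widehat f$ are holomorphic in $z$ with values in $L^2(B)$. They agree for real $z$, and hence on $D_\sigma$. Take $z=iy$.
\end{proof}

If $K_\sigma<\infty$, the Taylor series of $a$ defines $a(t,\cdot+z)$ as an $L^\infty$-valued holomorphic function of $z\in D_\sigma$, bounded by $K_\sigma$. Also, Duhamel's formula and Gronwall's lemma give
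\begin{align}\label{equ-energy}
\|u(t)\|\leq e^{K_0(t-\tau)}\|u(\tau)\|,\quad0\leq\tau\leq t.
\end{align}

\subsection{Proof of Theorem \ref{thm-ana} (i)}

\begin{proposition}\label{prop-ana}
If $K_\sigma<\infty$ and $u$ solves \eqref{frac-heat}, then for $0\leq\tau<t$
$$
\|u(t)\|_{G^\sigma}\leq\exp\big\{(\sqrt n\,\sigma)^{1+\beta}(t-\tau)^{-\beta}+K_\sigma(t-\tau)\big\}\|u(\tau)\|.
$$
\end{proposition}

\begin{proof}
After a translation in time, the interval $[\tau,t]$ becomes $[0,T]$. For $z\in D_\sigma$ and $0\leq t\leq T$, let $a_z(t)=a(t,\cdot+tz/T)$, and let $U_z(t)$ be the Fourier multiplier with symbol $e^{t(iz\cdot\xi/T-|\xi|^s)}$. Put $b=\sqrt n\,\sigma/T$. Since $br-r^s$ is positive only for $r<b^\beta$, it never exceeds $b^{1+\beta}$. Therefore
$$
\|U_z(t)\|_{L^2\to L^2}\leq e^{tb^{1+\beta}},\qquad\|a_z(t)\|_{L^\infty}\leq K_\sigma.
$$
Define $v_z=\sum_{k\geq0}v_z^k$ by
\begin{align}\label{equ-series}
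v_z^0(t)=U_z(t)u_0,\qquad v_z^{k+1}(t)=\int_0^tU_z(t-\tau)a_z(\tau)v_z^k(\tau)\d\tau.
\end{align}
By induction, $\|v_z^k(t)\|\leq e^{tb^{1+\beta}}\frac{(K_\sigma t)^k}{k!}\|u_0\|$. So the series converges uniformly, and
$$
\|v_z(T)\|\leq e^{Tb^{1+\beta}+K_\sigma T}\|u_0\|.
$$

The symbol of $U_z(t)$ is uniformly bounded and holomorphic in $z$, so $U_z(t)$ is holomorphic in operator norm by Cauchy's estimates. Thus every $v_z^k(t)$ is holomorphic in $z$, and so is $v_z(T)$. For $z=0$, \eqref{equ-series} is the Picard series of $u$. For real $z$, $U_z(t)$ is $e^{-t\Lambda^s}$ followed by translation by $tz/T$, so $v_z^k(t)=v_0^k(t,\cdot+tz/T)$ by induction. Hence $v_z(T)=u(T,\cdot+z)$ for real $z$, and Lemma \ref{lem-shift} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-ana} (i)}]
Take $\sigma=R/2$ and $\tau=0$, and use \eqref{equ-G} and $1+\beta=s\beta$.
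\end{proof}

\subsection{Proof of Theorem \ref{thm-ana} (ii)}

\begin{lemma}\label{lem-ultra}
Under {\bf(A2)}, there are $C,C_1>0$ such that for all $\sigma,t>0$
$$
\|u(t)\|_{G^\sigma}\leq\exp\Big\{C\Big[\sigma^{1+\beta}(1+t^{-\beta})+e^{C_1\sigma^{1/(1-\kappa)}}+t\Big]\Big\}\|u_0\|.
$$
\end{lemma}

\begin{proof}
With $r=(2M\sigma)^{1/(1-\kappa)}$, the bound $r^k/k!\leq e^r$ gives
$$
K_\sigma\leq C\Big(\sum_{k\geq0}2^{-k}(r^k/k!)^{1-\kappa}\Big)^n\leq2^nCe^{nr}.
$$
Apply Proposition \ref{prop-ana} with $\tau=\max\{t-1,0\}$, and then \eqref{equ-energy}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-ana} (ii)}]
Define $c$ by $C_1(2c)^{1/(1-\kappa)}=\frac12$. Put $X=1+t^{-\beta}$ and $\sigma_k=2c\,\ell(k)^{1-\kappa}$ for integers $k\geq1$. On the shell $k-1\leq|\xi|<k$,
$$
c|\xi|\ell(|\xi|)^{1-\kappa}\leq\tfrac12\sigma_k|\xi|\leq\sigma_k|\xi|-c(k-1).
$$
By \eqref{equ-G} and Lemma \ref{lem-ultra} with $\sigma=\sigma_k$, the left side of \eqref{ana-2} is therefore at most
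$$
C\sum_{k\geq1}\exp\big\{-ck+CX\ell(k)^\nu+C\sqrt k+Ct\big\}\|u_0\|.
$$
Now $\ell(k)\leq\ell(X)+\ell(k/X)$, and $\ell(r)^\nu\leq\varepsilon r+C_\varepsilon$ for every $\varepsilon>0$. Hence $CX\ell(k)^\nu\leq\frac c2k+C'X\ell(X)^\nu$, and the sum is at most $Ce^{C'X\ell(X)^\nu+Ct}$. Since $X\ell(X)^\nu\leq C(1+t^{-\beta}\ell(1/t)^\nu)$, we obtain \eqref{ana-2}.
\end{proof}

\section{Quantitative unique continuation on thick sets}

We need one classical fact; see, for instance, \cite[Chapter V, Lemma 4.2]{SW}.

\begin{lemma}\label{lem-poisson}
Let $g$ be bounded and continuous on $0\leq\operatorname{Im}z\leq h$, and holomorphic inside. Let $p(x)=\frac1{2h\cosh(\pi x/h)}$, so that $\int_\R p=\frac12$. Then for $x\in\R$
$$
\log|g(x+\tfrac{ih}2)|\leq\sum_{y\in\{0,h\}}\int_\R p(x-x')\log|g(x'+iy)|\d x'.
$$
\end{lemma}

This is the sub-mean value inequality for $\log|g|$, carried from the unit disc to the strip by the map $\zeta\mapsto x+\frac{ih}2+\frac h\pi\log\frac{1+\zeta}{1-\zeta}$.

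\begin{theorem}\label{thm-uc}
Let $E$ satisfy \eqref{equ-thick}, let $\sigma>0$, and let
$$0<\theta\leq\theta_\sigma:=\gamma e^{-n\pi\max\{1,L/\sigma\}}.$$
Then for all $f\in G^\sigma$ and $\lambda\geq0$
\begin{align}\label{equ-add}
\|f\|^2\leq e^{(1-\theta)\lambda}\|f\|_{L^2(E)}^2+e^{-\theta\lambda}\|f\|_{G^\sigma}^2.
\end{align}
Consequently,
\begin{align}\label{equ-mult}
\|f\|^2\leq2\|f\|_{L^2(E)}^{2\theta}\|f\|_{G^\sigma}^{2(1-\theta)}.
\end{align}
\end{theorem}

\begin{proof}
Let $h=\frac12\min\{\sigma,L\}$, $m=(\frac h2,\dots,\frac h2)$ and $P(x)=p(x_1)\cdots p(x_n)$, so that $\int P=2^{-n}$. For $x\in\R^n$, define a probability measure $\mu_x$ on $\mathbb C^n$ by
$$
\int\varphi\d\mu_x=\sum_{y\in\{0,h\}^n}\int_{\R^n}P(x-x')\varphi(x'+iy)\d x'.
$$
We regard $E\subset\R^n$ as a subset of $\mathbb C^n$. By thickness,
$$
\mu_x(E)\geq\int_{E\cap Q_L(x)}P(x-x')\d x'\geq\gamma\Big(\frac L{2h}e^{-\frac{\pi L}{2h}}\Big)^n\geq\theta.
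$$
Apply Lemma \ref{lem-poisson} in each variable in turn; Fubini's theorem applies because $\log|f|$ is bounded above for $\operatorname{Im}z\in[0,h]^n$. We get $\log|f(x+im)|\leq\int\log|f|\d\mu_x$, and so
$$
\theta\lambda+\log|f(x+im)|^2\leq\int\big(\lambda\chi_E+\log|f|^2\big)\d\mu_x,
$$
where $\chi_E$ is the indicator function of $E$. By Jensen's inequality,
$$
e^{\theta\lambda}|f(x+im)|^2\leq\int e^{\lambda\chi_E}|f|^2\d\mu_x\leq e^\lambda\int_E|f|^2\d\mu_x+\int|f|^2\d\mu_x.
$$
Integrating in $x$ and using $\int P=2^{-n}$, we find
$$
e^{\theta\lambda}\|e^{-m\cdot\xi}\widehat f\|^2\leq e^\lambda\|f\|_{L^2(E)}^2+\|f\|_{G^\sigma}^2.
$$
Replacing $f$ by $\bar f\in G^\sigma$ gives the same bound for $e^{m\cdot\xi}\widehat f$. Since $\|f\|^2\leq\|e^{-m\cdot\xi}\widehat f\|\,\|e^{m\cdot\xi}\widehat f\|$, this proves \eqref{equ-add}.

For \eqref{equ-mult}, take $e^\lambda=\|f\|_{G^\sigma}^2/\|f\|_{L^2(E)}^2\geq1$, or let $\lambda\to\infty$ if the denominator vanishes.
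\end{proof}

\begin{remark}\label{rem-history}
Up to the constants, \eqref{equ-mult} is the $L^2$ interpolation inequality of \cite[Section 3]{WZ}. The arguments closest to ours are those of Bourgain and Dyatlov \cite{BD}, who use the harmonic measure of a slit strip when $n=1$, and of Han and Schlag \cite{HS}, who use Cartan estimates in higher dimensions. Above, $E$ lies in the distinguished boundary of a product of strips. For this reason the measure is explicit, and nothing beyond \eqref{equ-thick} is needed about the shape of $E$.
\end{remark}

Exponents close to $1$ now follow from H\"older's inequality.

\begin{corollary}\label{cor-uc}
Let $\theta_1$ be the value of $\theta_\sigma$ at $\sigma=1$. For $\theta\in(0,1)$, put $\rho=\frac\theta{1-\theta}$ and $\sigma=\max\{1,\frac{1-\theta_1}{\theta_1}\rho\}$. Then
$$
\|f\|^2\leq2^{1/\theta_1}\|f\|_{L^2(E)}^{2\theta}\|f\|_{G^\sigma}^{2(1-\theta)},\quad\forall f\in G^\sigma.
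$$
\end{corollary}

\begin{proof}
If $\theta\leq\theta_1$, then $\sigma=1$ and \eqref{equ-mult} applies. Otherwise, normalize $\|f\|=1$. H\"older's inequality for the measure $|\widehat f|^2\d\xi$ gives $\|f\|_{G^1}\leq\|f\|_{G^\sigma}^{1/\sigma}$. By \eqref{equ-mult} in $G^1$,
$$
1\leq2\|f\|_{L^2(E)}^{2\theta_1}\|f\|_{G^\sigma}^{2\theta_1/\rho}.
$$
Raise this to the power $\theta/\theta_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-int}}]
(i) We have $\theta_{R/2}\geq e^{-C'\max\{1,R^{-1}\}}$ with $C'=\log\frac1\gamma+n\pi\max\{1,2L\}$. Combine \eqref{equ-mult} with Proposition \ref{prop-ana} for $\sigma=R/2$.

(ii) Combine Corollary \ref{cor-uc} with Lemma \ref{lem-ultra}. Since $\sigma\leq C(1+\rho)=C/(1-\theta)$, we get \eqref{equ-int} with a constant whose logarithm is at most
$$
C\big[(1-\theta)^{-\beta}t^{-\beta}+t\big]+C\big[(1+\rho)^\beta+e^{C(1+\rho)^{1/(1-\kappa)}}\big].
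$$
The second term is bounded for $\rho\leq1$, and is at most $e^{C'\rho^{1/(1-\kappa)}}$ for $\rho\geq1$.
\end{proof}

\section{Observability inequalities}

\begin{proposition}\label{prop-ob}
Let $E$ be thick and let $\beta,\sigma,C_0>0$. Suppose that $f\in C([0,\infty);L^2(\R^n))$ satisfies
\begin{align}
\|f(t)\|&\leq C_0e^{C_0(t-\tau)}\|f(\tau)\|,&&0\leq\tau<t,\label{equ-h1}\\
\|f(t)\|_{G^\sigma}&\leq e^{C_0(t-\tau)^{-\beta}}\|f(\tau)\|,&&0\leq\tau<t\leq1.\label{equ-h2}
\end{align}
Then, with $C=C(n,E,\beta,\sigma,C_0)$,
$$
\|f(T)\|^2\leq Ce^{C(T+T^{-\beta})}\int_0^T\|f(t)\|_{L^2(E)}^2\d t,\quad\forall T>0.
$$
\end{proposition}

\begin{proof}
Let $\theta=\theta_\sigma$, and define $q\in(0,1)$ by $q^\beta=\frac{1-\theta}{1-\theta/2}$. By \eqref{equ-h2}, for a large constant $A$,
$$
\|f(t)\|_{G^\sigma}^2\leq\tfrac q2\,e^{\frac\theta2At^{-\beta}}\|f(qt)\|^2,\quad0<t\leq1.
$$
Put $w(t)=e^{-(1-\theta)At^{-\beta}}$, so that $w(qt)=e^{-(1-\frac\theta2)At^{-\beta}}$. Then \eqref{equ-add} with $\lambda=At^{-\beta}$ gives
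$$
w(t)\|f(t)\|^2\leq\|f(t)\|_{L^2(E)}^2+\tfrac q2\,w(qt)\|f(qt)\|^2.
$$
Integrate over $(0,T_1)$, where $T_1=\min\{T,1\}$. The last term contributes at most half of the left side, which is finite. Hence
$$
\int_0^{T_1}w(t)\|f(t)\|^2\d t\leq2\int_0^{T_1}\|f(t)\|_{L^2(E)}^2\d t.
$$
Since $w$ is increasing, \eqref{equ-h1} shows that the left side is at least $\frac{T_1}2w(\frac{T_1}2)C_0^{-2}e^{-2C_0T}\|f(T)\|^2$. The claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-ob}}]
By \eqref{equ-energy} and Proposition \ref{prop-ana}, the function $f=u$ satisfies \eqref{equ-h1} and \eqref{equ-h2} with $\sigma=R/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-weight}}]
We check \eqref{equ-h1} and \eqref{equ-h2} for $f=\omega u$, with $\beta=1$ and $\sigma=\min\{\frac R2,\frac1{4\sqrt n}\}$. To do so, we sum the series \eqref{equ-series} in the space $H$ with norm $\|g\|_H=\|\omega g\|$.

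Let $0<t\leq T\leq1$ and $z\in D_\sigma$, so that $|z|\leq\frac14$. If $\Gamma_t$ denotes the heat kernel, then $U_z(t)$ is convolution with $\Gamma_t(\cdot+tz/T)$, and
$$
|\Gamma_t(x+tz/T)|=e^{t|\operatorname{Im}z|^2/(4T^2)}\,\Gamma_t(x+t\operatorname{Re}z/T).
$$
Since $\omega(x)\leq e^{|\delta||x-x'|}\omega(x')$, Young's inequality gives $\|U_z(t)\|_{H\to H}\leq Ce^{t|z|^2/T^2}$. The induction in Proposition \ref{prop-ana} now yields
$$
\|v_z^k(t)\|_H\leq Ce^{t|z|^2/T^2}\frac{(CK_\sigma t)^k}{k!}\|u_0\|_H,
$$
and so $\|v_z(T)\|_H\leq Ce^{|z|^2/T}\|u_0\|_H$. The kernel is holomorphic in $z$. As before, therefore, $v_z(T)$ is holomorphic with values in $H$ and equals $u(T,\cdot+z)$ for real $z$. The same estimates hold from any initial time. Taking $z=0$ on successive intervals of length at most $1$ gives \eqref{equ-h1}.

Next,
$$
\frac{\omega(x+z)}{\omega(x)}=\Big(1+\frac{2x\cdot z+z\cdot z}{1+|x|^2}\Big)^{\delta/2}
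$$
is holomorphic in $z$ and uniformly bounded, because the inner fraction has modulus at most $|z|+|z|^2<\frac12$. Lemma \ref{lem-shift} with $F(z)=\omega(\cdot+z)v_z(T)$ gives $\|\omega u(T)\|_{G^\sigma}\leq Ce^{1/T}\|\omega u_0\|$, and \eqref{equ-h2} follows.
\end{proof}

\section{Optimality of the small-time rates}\label{sec-sharp}

In this section $a=0$, so that both {\bf(A1)} and {\bf(A2)} hold. We use wave packets of high frequency, in the spirit of Koenig \cite{Koe}.

\begin{lemma}\label{lem-packet}
Let $T_N=N^{1-s}$. If $d=d(n,s)$ is large, the thick set $E=\{|x_1|\geq d\}$ has the following property. For every integer $N\geq1$ there is a real $g_N\in L^2\setminus\{0\}$, with $\widehat{g_N}$ supported in $|\xi|\leq4N$, such that
$$
\|e^{-t\Lambda^s}g_N\|_{L^2(E)}\leq e^{-N}\|e^{-T_N\Lambda^s}g_N\|,\quad0\leq t\leq T_N.
$$
\end{lemma}

\begin{proof}
Let $e_1=(1,0,\dots,0)$, and let $u$ be the solution given by
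$$
\widehat u(t,N\eta)=(1-|\eta-3e_1|^2)_+^N\,e^{-tN^s|\eta|^s}.
$$
Then $\widehat u(t)\in H^N(\R^n)$. Fix $t\leq T_N$ and $\eta=(\eta_1,\eta')$ with $|\eta-3e_1|<1$. The function
$$
\zeta\mapsto\big(1-(\eta_1+\zeta-3)^2-|\eta'|^2\big)^Ne^{-tN^s((\eta_1+\zeta)^2+|\eta'|^2)^{s/2}}
$$
is holomorphic for $|\zeta|\leq1$, since $\operatorname{Re}(\eta_1+\zeta)>0$. It is bounded there by $(5e^{5^s})^N$, since $tN^s\leq N$. Cauchy's estimate and $N!\leq N^N$ give $|\partial_{\xi_1}^N\widehat u(t)|\leq(5e^{5^s})^N$. Writing $B_r$ for a ball of radius $r$, we deduce that
$$
\|u(t)\|_{L^2(E)}\leq d^{-N}\|x_1^Nu(t)\|\leq(5e^{5^s}/d)^N|B_N|^{1/2}.
$$
On the other hand, the region $|\eta-3e_1|\leq\frac12$ gives $\|u(T_N)\|\geq(\frac34e^{-4^s})^N|B_{N/2}|^{1/2}$. Since $u$ and $\bar u$ have disjoint Fourier supports, $\|\operatorname{Re}u(T_N)\|=2^{-1/2}\|u(T_N)\|$. Take $g_N=\operatorname{Re}u(0)$ and $d$ large.
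\end{proof}

\begin{remark}[Observability]
Take $u_0=g_N$ and $T=T_N\leq1$ in \eqref{equ-ob0}. Then $C_{\rm obs}\geq e^{2N}=e^{2T^{-\beta}}$. So $\beta$ cannot be lowered in \eqref{equ-ob}. In particular, it cannot be replaced by $s-1$ when $1<s<2$.
\end{remark}

\begin{remark}[Interpolation]
Fix $\theta\in[\frac12,1)$. Let $t=4^{-s-1}T_N/(1-\theta)$ and $u_0=e^{(t-T_N)\Lambda^s}g_N$. Then $\|u(t)\|_{L^2(E)}\leq e^{-N}\|u(t)\|$ and $\|u_0\|\leq e^{t(4N)^s}\|u(t)\|$. Hence \eqref{equ-int} forces
$$
\log C_{\rm int}\geq2\theta N-\tfrac N2\geq\tfrac N2=c_s(1-\theta)^{-\beta}t^{-\beta},
$$
where $c_s>0$ depends only on $s$, and $t\to0$ as $N\to\infty$. Thus no bound $C_{\rm int}\leq C_\theta e^{C(t^{-\beta}+t)}$ holds with $C$ independent of $\theta$.
\end{remark}

\begin{remark}[Ultra-analyticity]
For any $c>0$, the best constant in \eqref{ana-2} is $\exp\sup_{r\geq0}(cr\ell(r)^{1-\kappa}-tr^s)$. Let $\varepsilon=\frac c2\beta^{1-\kappa}$, and define $r$ by $tr^{s-1}=\varepsilon(\log\frac1t)^{1-\kappa}$. For small $t$ we have $r\geq t^{-\beta}$, and so $c\,\ell(r)^{1-\kappa}\geq2tr^{s-1}$. The supremum is therefore at least
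$$
tr^s=\varepsilon^{1+\beta}t^{-\beta}\big(\log\tfrac1t\big)^\nu.
$$
So the logarithmic factor in \eqref{ana-2} is necessary, with exactly the power $\nu$.
\end{remark}

\end{document}
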